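\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bT}{\mathbb T}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\Coo}{\mathcal C^{1,1}}
\newcommand{\mi}{\mu_{\rm init}}
\newcommand{\ud}{\mathrm d}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1 Step.}}

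\begin{document}

\title[Sharp uniform in time propagation of chaos]{Sharp uniform in time propagation of chaos on the torus: a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ weakly interacting diffusions on the torus. The drift is bounded, has no spatial regularity, and is of class $C^{1,1}$ in the measure for the total variation norm. We characterise the initial laws from which chaos propagates uniformly in time at the optimal rate: the Fokker--Planck solution must converge to a linearly stable invariant measure, and the invariant law of the particle system must concentrate at that measure. This condition is equivalent to a weak error $O(1/N)$, to a total variation error $O(k/N)$ for $k$ particles, and to a bounded relative entropy for the whole system. If the stable measure has a dense basin, the relative entropy of $k$ particles is $O(k^2/N^2)$ at all times, without smallness or convexity. For an arbitrary basin, these rates hold up to times exponential in $N$. For gradient systems, the condition reduces to convergence towards a unique and non-degenerate minimiser of the free energy.
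\end{abstract}

\maketitle

\section{Introduction}

Let $\cP$ be the space of probability measures on $\bT^d=\mathbb R^d/\mathbb Z^d$. Given a bounded drift $b:\bT^d\times\cP\to\mathbb R^d$ and independent Brownian motions $W^1,\dots,W^N$, we consider the system
\begin{equation}\label{eq:particles}
\ud Y^i_t=b(Y^i_t,\mu^N_t)\,\ud t+\ud W^i_t,\qquad \mu^N_t=\frac1N\sum_{i=1}^N\delta_{Y^i_t}.
\end{equation}
Unless stated otherwise, the initial positions are i.i.d.\ with law $\mi$. The mean field limit is the McKean--Vlasov equation $\ud X_t=b(X_t,\mathcal L(X_t))\ud t+\ud W_t$, whose marginal laws solve
\begin{equation}\label{eq:FP}
\partial_t m_t=\tfrac12\Delta m_t-\dv\big(m_t\,b(\cdot,m_t)\big),\qquad m_0=\mi .
\end{equation}
We are interested in two errors. The \emph{weak error} is $\bE\Phi(\mu^N_t)-\Phi(m_t)$, for a functional $\Phi$ on $\cP$. The \emph{local error} is the distance between the law $P^{k,N}_t$ of $(Y^1_t,\dots,Y^k_t)$ and $m_t^{\otimes k}$. Our aim is to decide when these errors have their optimal size uniformly in $t\ge0$.

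\subsection{State of the art}

\textit{Weak errors.} In finite time and for smooth data, the weak error is $O(1/N)$, see \cite{CST,MMW}. The starting point of this paper is the uniform in time result of Delarue and Tse \cite[Theorem 3.1]{DT}. They assume that $b$ and $\Phi$ have two bounded linear functional derivatives, H\"older continuous in space with exponents $\eta\ge0$ and $\gamma>0$ respectively. They also assume that \eqref{eq:FP} has a uniformly attracting invariant measure, at which the linearised equation satisfies a family of ergodic estimates called (Erg). The weak error is then $O(N^{-1})$ if $\eta>0$, and $O(N^{-1+\delta})$ for every $\delta>0$ if $\eta=0$. If the attraction is only local, they reach times polynomial in $N$. Higher order corrections for smooth and small interactions are obtained in \cite{BD}.

\smallskip
\textit{Local errors.} Lacker \cite{L23} proved that the relative entropy of $P^{k,N}_t$ with respect to $m_t^{\otimes k}$ is $O(k^2/N^2)$ in finite time for pairwise interactions. Lacker and Le Flem \cite{LLF} made this uniform in time under a smallness condition. Extensions include \cite{MRW,Wang}, and $L^2$ estimates are given in \cite{HCR,Xie}; the uniform in time $L^2$ bounds of \cite{Xie} need a large diffusion. Arnese and Lacker \cite{AL} treat non-pairwise drifts with six bounded derivatives, uniformly in time under monotonicity and smallness. They point out that removing smallness is open even for pairwise interactions, and they also raise the case of flat-convex energies. Sharp bounds at equilibrium are proved in \cite{RW,Zhang}.

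\smallskip
\textit{Several invariant measures.} The relation between phase transitions, log-Sobolev inequalities and uniform propagation of chaos is studied in \cite{DGPS,M26}. For quadratic interactions, Monmarch\'e \cite{M25} bounds the local entropy near a stable equilibrium by $Ck(e^{-\lambda t}+1/N)$ up to exponential times, and expects $N^{-2}$ to be the true order. Building on \cite{Cormier}, Chan-ashing and Cormier \cite{CC} prove exponentially long confinement near a linearly stable equilibrium for smooth pairwise kernels on $\mathbb R^d$. For gradient systems on the circle, Banerjee \cite{Ban} finds the exponential time scale at which propagation of chaos breaks down. He also proves uniform in time convergence, modulo rotations and without a rate, in the basin of a unique minimising orbit.

\subsection{Our contribution}

Theorem \ref{thm:iff} gives a necessary and sufficient condition for the weak error to be $O(1/N)$ uniformly in time. The solution $m_t$ must converge to a linearly stable invariant measure, and the invariant law of \eqref{eq:particles} must give mass $O(1/N)$ to the complement of each neighbourhood of that measure. The same condition is equivalent to the local bound $O(k/N)$ in total variation. When the first requirement fails, the mean square error cannot even be $o(N^{-2/3})$.

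Theorem \ref{thm:sharp} contains \cite[Theorem 3.1]{DT} and strengthens it in four ways.
\begin{enumerate}
\item The rate is $1/N$ with $\eta=\gamma=0$, and second derivatives need not exist.
\item Condition (Erg) is replaced by the absence of eigenvalues with non-negative real part, and global attraction by density of the basin.
\item In the metastable regime, polynomial times are replaced by exponential times.
\item The weak estimate is complemented by the sharp entropy bound $O(k^2/N^2)$ for all $k\le N$.
\end{enumerate}
The last point removes the smallness condition from the sharp local theory on the torus, for bounded drifts that need not be pairwise. For gradient systems, Theorem \ref{thm:grad} expresses the criterion through the free energy alone.

\smallskip
\textit{Strategy of proof.} We use neither the master equation nor the BBGKY hierarchy. On a short time interval, we compare \eqref{eq:particles} with independent particles by Girsanov's theorem, as in \cite{Jabir,L18}, but from an arbitrary initial configuration. The Hoeffding decomposition of the Girsanov density then gives a one-step weak error $O(1/N)$ without spatial regularity. These errors are summed along the nonlinear semigroup, following the principle of \cite{DT,MMW}.

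For the local error, we condition on the empirical measure shortly before time $t$. The law of $cN$ particles then has a bounded $L^2$ density with respect to a product measure, and orthogonality turns this into the sharp bound for $k$ particles. This use of orthogonality is familiar from \cite{BGSR,DJ}, and the conditioning step is related to the permutation mixtures of \cite{HNW}. Linear stability is only needed to control the empirical measure, which is why no smallness appears.

\smallskip
\textit{Further prospects.} The questions of \cite{AL} are posed on $\mathbb R^d$, and we only answer their counterparts on the torus. We do not identify the best constant in the exponential time scale, nor do we claim that the exponent $2/3$ is optimal.

\subsection{Organisation and notations}

Section \ref{se:2} contains the finite time estimates. The main results are stated and proved in Section \ref{se:3}, and gradient systems are treated in Section \ref{se:4}. Three lemmas on product spaces are collected in the Appendix.

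\smallskip
\textit{Useful notations.} Topological notions on $\cP$ refer to the Wasserstein distance $\cW_1$, for which $\cP$ is compact. The set of empirical measures of $N$ points is $\cP_N$. The space of finite signed measures with zero mass is $\cM_0$. We identify measures with their densities, and write $\|\cdot\|_1$ for the total variation norm and $\|\cdot\|_p$ for the norm of $L^p(\bT^d)$. Constants $c,C>0$ never depend on $N$ or $k$, and they depend on time only through a horizon $T$ when one is fixed.

Relative entropy is $H(P|Q)$, and $\chi^2(P|Q)=\int(\ud P/\ud Q-1)^2\ud Q$ dominates both $H(P|Q)$ and $\|P-Q\|_1^2$. We use the entropy inequality $\int g\,\ud P\le H(P|Q)+\log\int e^g\ud Q$, as well as
\begin{equation}\label{eq:entropy}
P(A)\log\frac1{Q(A)}\le H(P|Q)+\log2,\qquad \|P\wedge Q\|_1\ge\tfrac12e^{-H(P|Q)} .
\end{equation}
The first bound follows from the entropy inequality and the second is from \cite{BH}. Finally, a power series expansion shows that
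\begin{equation}\label{eq:subg}
\|\xi\|_{L^p}\le\sqrt p\ \text{ for all }p\ge2\quad\Longrightarrow\quad\bE\exp\big(\xi^2/(4e)\big)\le2 .
\end{equation}

\section{Main method of proof}\label{se:2}

\subsection{Main assumption}

\begin{definition}
A Borel function $\Phi:\cP\to\mathbb R$ belongs to $\Coo$ if there are a Borel function $D\Phi$ on $\cP\times\bT^d$, normalised by $\la D\Phi(\mu),\mu\ra=0$, and a constant $A$ such that $|\Phi|\le A$, $|D\Phi|\le A$ and
\[
R_\Phi(\mu,\mu'):=\Phi(\mu')-\Phi(\mu)-\la D\Phi(\mu),\mu'-\mu\ra
\]
satisfies $|R_\Phi(\mu,\mu')|\le A\|\mu'-\mu\|_1^2$ for all $\mu,\mu'$. The least such $A$ is denoted by $\|\Phi\|_{1,1}$.
\end{definition}

Thus $D\Phi$ is the linear functional derivative $\delta\Phi/\delta m$. The following assumption is in force throughout.

\smallskip
\noindent\textbf{(Reg)} The drift $b$ is Borel and $\sup_{x\in\bT^d}\max_{i\le d}\|b_i(x,\cdot)\|_{1,1}<\infty$.
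\smallskip

By Taylor's formula, any functional with two bounded linear functional derivatives is in $\Coo$. Hence (Reg) follows from the case $\eta=0$ of the assumption in \cite{DT}. It holds for $b(x,\mu)=\int B(x,y)\mu(\ud y)$ with $B$ bounded and Borel.

We record the identity
\begin{equation}\label{eq:three}
R_\Phi(\mu,\mu'')=R_\Phi(\mu,\mu')+R_\Phi(\mu',\mu'')+\la D\Phi(\mu')-D\Phi(\mu),\mu''-\mu'\ra .
\end{equation}
Take $\epsilon=\|\mu'-\mu\|_1/2$ and $\mu''=(1-\epsilon)\mu'+\epsilon\delta_y$. The three remainders are $O(\epsilon^2)$, so that $\la D\Phi(\mu')-D\Phi(\mu),\delta_y-\mu'\ra=O(\epsilon)$. Together with the normalisation, this gives
\begin{equation}\label{eq:lip}
|\Phi(\mu')-\Phi(\mu)|+\sup_y|D\Phi(\mu',y)-D\Phi(\mu,y)|\le C\|\Phi\|_{1,1}\|\mu'-\mu\|_1 .
\end{equation}
In particular $b$ is bounded and Lipschitz in total variation, so \eqref{eq:particles} and the McKean--Vlasov equation are weakly well posed \cite{L18}. We write $S_t\mu$ for the solution of \eqref{eq:FP} started from $\mu$, so that $m_t=S_t\mi$.

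We shall use Aronson's bounds \cite{Aronson}. For a Brownian motion on $\bT^d$ with a Borel drift bounded by $\|b\|_\infty$, and for every $h>0$, the transition density satisfies
\begin{equation}\label{eq:aronson}
C_h^{-1}\le p_{s,t}(x,y)\le C_h,\qquad t-s\ge h,
\end{equation}
where $C_h$ depends only on $h$, $d$ and $\|b\|_\infty$. The same bounds hold for \eqref{eq:particles}, with constants depending on $N$. The particle system therefore has a unique invariant law $\pi^N$, to which it converges in total variation. By symmetry, $(\mu^N_t)_{t\ge0}$ is a Markov process on $\cP_N$. We denote its kernel by $\Pi_t$ and its invariant law again by $\pi^N$.

\subsection{The Fokker--Planck flow and its linearisation}

The linearised operator at $m\in\cP$ is
\[
L_mq=\tfrac12\Delta q-\dv\big(b(\cdot,m)\,q+m\,\la Db(\cdot,m),q\ra\big).
\]
We write $\Lambda_t(\mu)q_0$ for the solution of $\partial_tq_t=L_{S_t\mu}q_t$ started from the signed measure $q_0$. Equations of the form $\partial_tq=\frac12\Delta q-\dv J$ are understood in the mild sense
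\begin{equation}\label{eq:mild}
q_t=G_t*q_0-\int_0^t\dv(G_{t-s}*J_s)\,\ud s,
\end{equation}
where $G$ is the heat kernel. We set $[q]_t=\|q\|_1+t^{d/2}\|q\|_\infty$.

\begin{lemma}\label{lem:flow}
Let $T>0$. For $0<t\le T$, $\mu,\mu'\in\cP$ and any signed measure $q$,
\begin{gather*}
[S_t\mu]_t\le C,\qquad[\Lambda_t(\mu)q]_t\le C\|q\|_1,\qquad[S_t\mu'-S_t\mu]_t\le C\|\mu'-\mu\|_1,\\
[S_t\mu'-S_t\mu-\Lambda_t(\mu)(\mu'-\mu)]_t\le C\|\mu'-\mu\|_1^2 .
\end{gather*}
For fixed $t>0$, the functions $S_t\mu$, $\Lambda_t(\mu)q/\|q\|_1$ and $(S_t\mu'-S_t\mu)/\|\mu'-\mu\|_1$ form a relatively compact subset of $C(\bT^d)$, and $S_t$ is continuous from $\cW_1$ to $\|\cdot\|_1$. The map $(t,\mu)\mapsto S_t\mu$ is continuous from $[0,\infty)\times\cP$ to $\cP$.
\end{lemma}

\begin{proof}
\step{First} We have $[G_t*q]_t\le C\|q\|_1$ and
\[
[\dv(G_{t-s}*J)]_t\le C(t-s)^{-1/2}[J]_s,\qquad0<s<t\le T .
\]
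Indeed, $\|\nabla G_r\|_1\le Cr^{-1/2}$ handles the $L^1$ norm, and also the sup norm when $s\ge t/2$. When $s<t/2$, we use $\|\nabla G_r\|_\infty\le Cr^{-(d+1)/2}$.

Suppose that $J_s=\mathcal A_sq_s+h_s$, with $\mathcal A_s$ linear and uniformly bounded for both $\|\cdot\|_1$ and $[\cdot]_s$. Picard iteration shows that \eqref{eq:mild} has a unique solution bounded in total variation, and that
\begin{equation}\label{eq:picard}
[q_t]_t\le C\big(\|q_0\|_1+\sup\nolimits_{s\le T}[h_s]_s\big).
\end{equation}
This gives the first bound, and then the second. The iteration also shows that $\Lambda_t(\mu)q=\int\Lambda_t(\mu)\delta_z\,q(\ud z)$.

\step{Second} Write $n_s=S_s\mu$ and $n'_s=S_s\mu'$. The difference $q=n'-n$ solves \eqref{eq:mild} with
\[
J_s=b(\cdot,n_s)q_s+\big(b(\cdot,n'_s)-b(\cdot,n_s)\big)n'_s .
\]
Since $[J_s]_s\le C[q_s]_s$, the singular Gronwall lemma gives the third bound. The function $q_t-\Lambda_t(\mu)q_0$ starts from zero and solves the linearised equation with the additional flux
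\[
h_s=\big(b(\cdot,n'_s)-b(\cdot,n_s)\big)q_s+n_s\,R_{b}(n_s,n'_s).
\]
As $[h_s]_s\le C\|q_0\|_1^2$, the fourth bound follows from \eqref{eq:picard}.

\step{Third} For each of the three families in the statement, $\sup_s[J_s]_s$ is bounded. The integral over $[t-\epsilon,t]$ in \eqref{eq:mild} is then $O(\sqrt\epsilon)$ in sup norm, and the other terms have a Lipschitz norm at most $C_\epsilon$. Compactness follows.

If $\mu_n\to\mu$ in $\cP$, then $G_t*\mu_n\to G_t*\mu$ in $L^1$. By Fatou's lemma, $\delta(t)=\limsup_n\|S_t\mu_n-S_t\mu\|_1$ satisfies $\delta(t)\le C\int_0^t(t-s)^{-1/2}\delta(s)\ud s$, so it vanishes. Joint continuity follows because $\cW_1(S_t\mu,S_s\mu)\le C|t-s|^{1/2}$ for $|t-s|\le1$.
\end{proof}

The lemma has two consequences. First, $\|\Phi\circ S_t\|_{1,1}\le C_T\|\Phi\|_{1,1}$ for $t\le T$, with
\[
D(\Phi\circ S_t)(\mu,y)=\la D\Phi(S_t\mu),\Lambda_t(\mu)(\delta_y-\mu)\ra .
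\]
Second, for fixed $t>0$, the functionals $\mu\mapsto(S_t\mu)(y)$ are bounded in $\Coo$ uniformly in $y$.

\subsection{Independent samples}

The replacement scheme in the next proof is standard, see \cite{CST,JT}. An additional argument is needed because $D\Phi$ is only Lipschitz.

\begin{lemma}\label{lem:indep}
Let $\mu^N$ be the empirical measure of independent points $\xi_1,\dots,\xi_N$, and let $m=\bE\mu^N$. If $\|\Phi\|_{1,1}\le1$, $p\ge2$ and $m'\in\cP$, then
\begin{align}
|\bE\Phi(\mu^N)-\Phi(m)|&\le C/N,\label{eq:bias}\\
\|\Phi(\mu^N)-\Phi(m)\|_{L^p}&\le C\sqrt{p/N},\label{eq:conc}\\
\|R_\Phi(m',\mu^N)\|_{L^p}&\le C\big(p/N+\|m'-m\|_1^2\big),\label{eq:rem}
\end{align}
where $C$ is universal.
\end{lemma}

\begin{proof}
Let $\ell_i$ be the law of $\xi_i$ and $\mu_j=N^{-1}(\sum_{i\le j}\delta_{\xi_i}+\sum_{i>j}\ell_i)$. Then
\begin{equation}\label{eq:lind}
\Phi(\mu_j)-\Phi(m)=\frac1N\sum_{i\le j}\la D\Phi(\mu_{i-1}),\delta_{\xi_i}-\ell_i\ra+O(1/N).
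\end{equation}
The sum is a martingale with bounded increments. By \eqref{eq:mart}, the bounds \eqref{eq:bias} and \eqref{eq:conc} hold for every $\mu_j$, and in particular for $\mu_N=\mu^N$.

With $\epsilon=N^{-1/2}$, we have
\[
D\Phi(\mu,y)=\epsilon^{-1}\big[\Phi\big((1-\epsilon)\mu+\epsilon\delta_y\big)-\Phi(\mu)\big]+O(\epsilon).
\]
The bracket is bounded in $\Coo$ as a function of $\mu$. Applying \eqref{eq:bias} to it gives $|\bE D\Phi(\mu_j,y)-D\Phi(m,y)|\le CN^{-1/2}$. By \eqref{eq:lip}, changing one point changes $D\Phi(\mu_j,y)$ by at most $C/N$. We apply \eqref{eq:mart} to its Doob martingale and obtain
\[
\sup_y\|D\Phi(\mu_j,y)-D\Phi(m,y)\|_{L^p}\le C\sqrt{p/N}.
\]
By \eqref{eq:lind}, $R_\Phi(m,\mu^N)$ equals $N^{-1}\sum_i\la D\Phi(\mu_{i-1})-D\Phi(m),\delta_{\xi_i}-\ell_i\ra+O(1/N)$. Since $\xi_i$ is independent of $\mu_{i-1}$, the summands are martingale differences with $L^p$ norm at most $C\sqrt{p/N}$. This proves \eqref{eq:rem} for $m'=m$.

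For general $m'$, apply \eqref{eq:three} to $(m',m,\mu^N)$. By \eqref{eq:lip} and \eqref{eq:conc}, its last term has $L^p$ norm at most $C\|m'-m\|_1\sqrt{p/N}$.
\end{proof}

\subsection{Expansion along the particle system}\label{subse:short}

In this subsection the initial positions are independent with arbitrary laws; in particular they may be deterministic. We let $\mu=\bE\mu^N_0$ and $m_t=S_t\mu$. On the canonical space, $\bP$ is the law of \eqref{eq:particles}. Under $\bQ$, the particles have the same initial laws but are independent, with drift $b(\cdot,m_t)$ and Brownian motions $B^i$. By linearity, $\bE_\bQ\mu^N_t=m_t$. The density $Z_t$ of $\bP$ with respect to $\bQ$ up to time $t$ satisfies
\[
Z_t=1+\sum_{i=1}^N\int_0^tZ_s\,\beta^i_s\cdot\ud B^i_s,\qquad\beta^i_s=b(Y^i_s,\mu^N_s)-b(Y^i_s,m_s).
\]

\begin{proposition}\label{prop:short}
There are $\tau\in(0,1]$ and $C$, depending only on $b$, such that for $t\le\tau$:
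\begin{enumerate}
\item[(i)] $\bE_\bQ Z_t^r\le2$ for $|r|\le8$, and $\bE_\bP|\beta^i_t|^2\le C/N$;
\item[(ii)] $\chi^2(\bE_\bP\mu^N_t\,|\,m_t)\le C/N^2$;
\item[(iii)] the bounds \eqref{eq:bias}--\eqref{eq:rem} hold under $\bP$, with $(\mu^N_t,m_t)$ in place of $(\mu^N,m)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\step{First} Under $\bQ$ and given $Y^i_s$, the measure $\mu^N_s$ is an independent sample whose mean is within $2/N$ of $m_s$. Lemma \ref{lem:indep} gives $\|\beta^i_s\|_{L^p(\bQ)}\le C\sqrt{p/N}$ and
\begin{equation}\label{eq:beta}
\beta^i_s=\frac1N\sum_{j\ne i}\phi_j(Y^i_s,Y^j_s)+R^i_s,\qquad\|R^i_s\|_{L^4(\bQ)}\le\frac CN,
\end{equation}
where $\phi_j(x,y)=Db(x,m_s,y)-\bE_\bQ Db(x,m_s,Y^j_s)$.

Set $A_t=\sum_i\int_0^t|\beta^i_s|^2\ud s$. By \eqref{eq:subg} and Jensen's inequality in $(i,s)$, there is $c>0$ such that $\bE_\bQ\exp(cA_t/t)\le2$. The Cauchy--Schwarz inequality and the exponential martingale with integrand $2r\beta$ give
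\[
\bE_\bQ Z_t^r\le\big(\bE_\bQ\exp((2r^2-r)A_t)\big)^{1/2}.
\]
The first part of (i) follows with $\tau=1\wedge(c/136)$. Consequently $\|\cdot\|_{L^p(\bP)}\le C\|\cdot\|_{L^{2p}(\bQ)}$ for functions of the paths up to time $\tau$. This proves the rest of (i), and transfers \eqref{eq:conc} and \eqref{eq:rem} to $\bP$.

\step{Second} Let $g_i(t)$ and $g_{ij}(t)$ be the Hoeffding components of $Z_t$ of orders one and two, with respect to the independent paths $Y^1,\dots,Y^N$ (see the Appendix). In this step, norms are those of $L^2(\bQ)$. By orthogonality, $\sum_{i<j}\|g_{ij}(t)\|^2\le2$.

Conditioning the equation for $Z$ on the path $Y^i$ removes the integrals against $B^j$ for $j\ne i$. Hence
\[
g_i(t)=\int_0^t\bE_\bQ[Z_s\beta^i_s\,|\,Y^i]\cdot\ud B^i_s .
\]
We have $\bE_\bQ[Z_s|Y^i,Y^j]=1+g_i(s)+g_j(s)+g_{ij}(s)$, and $\phi_j(x,Y^j_s)$ is bounded and centred for each $x$. Therefore \eqref{eq:beta} yields
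\[
\big\|\bE_\bQ[Z_s\beta^i_s\,|\,Y^i]\big\|\le\frac CN\sum_{j\ne i}\big(\|g_j(s)\|+\|g_{ij}(s)\|\big)+\frac CN .
\]
Let $a(t)=N^{-1}\sum_i\|g_i(t)\|^2$. We square the last bound, average over $i$ and use It\^o's isometry:
\[
a(t)\le C\int_0^t\Big(a(s)+\frac1{N^2}\sum_{i\ne j}\|g_{ij}(s)\|^2+\frac1{N^2}\Big)\ud s\le C\int_0^ta(s)\,\ud s+\frac C{N^2}.
\]
Thus $a(t)\le C/N^2$. For bounded $f$,
\[
\la f,\bE_\bP\mu^N_t-m_t\ra=\frac1N\sum_i\bE_\bQ\big[g_i(t)f(Y^i_t)\big]\le a(t)^{1/2}\|f\|_{L^2(m_t)},
\]
which is (ii). Finally, \eqref{eq:bias} under $\bP$ follows from (ii) and from \eqref{eq:rem} with $m'=m_t$.
\end{proof}

The time $\tau$ is fixed from now on. Given $t\ge0$, choose $t_1\in[0,\tau]$ and $n$ so that the grid $t_j=t_1+(j-1)\tau$ ends at $t_n=t$. For $\Psi_1,\dots,\Psi_n\in\Coo$, define
\begin{equation}\label{eq:Delta}
\Delta_1=\Psi_1(\mu^N_{t_1})-\Psi_1(m_{t_1}),\qquad\Delta_j=\Psi_j(\mu^N_{t_j})-\Psi_j(S_\tau\mu^N_{t_{j-1}}),\quad j\ge2 .
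\end{equation}
The Markov property and Proposition \ref{prop:short} give
\begin{equation}\label{eq:Deltabound}
|\bE\Delta_j|\le C\|\Psi_j\|_{1,1}/N,\qquad\|\Delta_j\|_{L^p}\le C\|\Psi_j\|_{1,1}\sqrt{p/N}.
\end{equation}

\begin{corollary}\label{cor:dev}
For $T,\delta>0$, there are $c,C$, independent of the initial laws, such that $\bP(\cW_1(\mu^N_t,m_t)>\delta)\le Ce^{-cN}$ for all $t\le T$.
\end{corollary}

\begin{proof}
Take $\Phi=\la f,\cdot\ra$ and $\Psi_j=\Phi\circ S_{t-t_j}$, so that $\sum_j\Delta_j=\la f,\mu^N_t-m_t\ra$. Apply \eqref{eq:Deltabound} and \eqref{eq:subg} to each $f$ in a finite $\delta/4$-net of the $1$-Lipschitz functions vanishing at the origin.
\end{proof}

\section{Uniform propagation of chaos}\label{se:3}

Let $\nu$ be an invariant measure of \eqref{eq:FP}, and let $\cB=\{\mu:S_t\mu\to\nu\}$ be its basin. We call $\nu$ \emph{linearly stable} if the equation $L_\nu q=zq$, in the sense of distributions, has no non-zero complex solution $q\in\cM_0$ with $\operatorname{Re}z\ge0$. We shall use two conditions.

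\smallskip
\noindent\textbf{(Stab)} As $t\to\infty$, $m_t$ converges to a linearly stable invariant measure $\nu$.

\noindent\textbf{(Conc)} For every neighbourhood $U$ of $\nu$, $\pi^N(U^c)=O(1/N)$.
\smallskip

For a real trigonometric polynomial $f$, let $e_N(f)=\sup_{t\ge0}\bE|\la f,\mu^N_t-m_t\ra|^2$.

\begin{theorem}\label{thm:iff}
Assume \emph{(Reg)} and let $\mi\in\cP$. The following are equivalent.
\begin{enumerate}
\item[(a)] $e_N(f)=O(1/N)$ for every trigonometric polynomial $f$.
\item[(b)] Conditions \emph{(Stab)} and \emph{(Conc)} hold.
\item[(c)] There is $C$ such that $\sup_{t\ge0}|\bE\Phi(\mu^N_t)-\Phi(m_t)|\le C\|\Phi\|_{1,1}/N$ for all $N$ and all $\Phi\in\Coo$.
\item[(d)] There is $C$ such that $\sup_{t\ge0}\|P^{k,N}_t-m_t^{\otimes k}\|_1\le Ck/N$ for all $k\le N$.
\item[(e)] $\sup_N\sup_{t\ge0}H(P^{N,N}_t|m_t^{\otimes N})<\infty$.
\end{enumerate}
If \emph{(Stab)} fails, then $\limsup_NN^{2/3}e_N(f)>0$ for some trigonometric polynomial $f$.
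\end{theorem}

\begin{theorem}\label{thm:sharp}
Assume \emph{(Reg)}, and let $\nu$ be a linearly stable invariant measure. Its basin $\cB$ is open. For every compact $K_0\subset\cB$, there are $c,C>0$ such that, for all $\mi\in K_0$, $N\ge1$ and $t\le e^{cN}$,
\begin{align}
|\bE\Phi(\mu^N_t)-\Phi(m_t)|&\le C\|\Phi\|_{1,1}/N&&\text{for }\Phi\in\Coo,\label{eq:S1}\\
H(P^{k,N}_t|m_t^{\otimes k})&\le Ck^2/N^2&&\text{for }k\le N,\label{eq:S2}\\
\chi^2(P^{k,N}_t|m_t^{\otimes k})&\le Ck^2/N^2&&\text{for }k\le cN.\label{eq:S3}
\end{align}
These bounds hold for all $t\ge0$ if $\cB$ is dense in $\cP$. The same is true if $\pi^N(U^c)$ is exponentially small in $N$ for every neighbourhood $U$ of $\nu$.
\end{theorem}

Condition (Erg) of \cite{DT} includes the exponential decay of $\Lambda_t(\nu)$ on $\cM_0$, so it implies linear stability. For a global attractor one may take $K_0=\cP$. Hence \eqref{eq:S1}--\eqref{eq:S3} hold at all times, uniformly in $\mi$, in every case covered by the global part of \cite[Theorem 3.1]{DT}. Optimality is discussed in Remarks \ref{rem:time} and \ref{rem:opt}.

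In Subsections \ref{subse:erg}--\ref{subse:local}, $\nu$ is linearly stable.

\subsection{Ergodic estimates on the tangent process}\label{subse:erg}

At any invariant measure $\nu$, the operators $\Lambda_t(\nu)$ form a semigroup on the complexification of $\cM_0$. They are compact for $t>0$ by Lemma \ref{lem:flow}. We claim that
\begin{equation}\label{eq:radius}
\nu\text{ is linearly stable}\iff\Lambda_\tau(\nu)\text{ has spectral radius less than }1 .
\end{equation}
Indeed, $L_\nu q=zq$ implies $\Lambda_\tau(\nu)q=e^{z\tau}q$. Conversely, if the radius is at least one, then $\Lambda_\tau(\nu)$ has an eigenvalue of modulus at least one. Its eigenspace is finite dimensional and invariant under the weakly continuous semigroup $\Lambda_t(\nu)$. It thus contains an eigenvector of $L_\nu$ with $\operatorname{Re}z\ge0$.

\begin{lemma}\label{lem:decay}
The basin $\cB$ is open. There is $\lambda>0$ such that, for every compact $K\subset\cB$, all $\mu,\mu'\in K$, $q\in\cM_0$ and $t\ge0$,
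\begin{gather*}
\|S_t\mu-\nu\|_1\le C_Ke^{-\lambda t},\qquad\|\Lambda_t(\mu)q\|_1\le C_Ke^{-\lambda t}\|q\|_1,\\
\|S_t\mu'-S_t\mu-\Lambda_t(\mu)(\mu'-\mu)\|_1\le C_Ke^{-\lambda t}\|\mu'-\mu\|_1^2 .
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{eq:radius}, there is $T>0$ such that $\Lambda_T(\nu)$ has norm at most $1/4$ on $\cM_0$. By \eqref{eq:lip}, applied to $\la f,S_T\,\cdot\ra$ with $|f|\le1$, the map $\mu\mapsto\Lambda_T(\mu)$ is Lipschitz in operator norm. Together with Lemma \ref{lem:flow}, this gives an open total variation ball $V$ centred at $\nu$ on which $\|\Lambda_T(\mu)\|\le1/2$ and $S_T$ is $1/2$-Lipschitz. In particular $S_TV\subset V$.

By the continuity of $S_t$ from $\cW_1$ to $\|\cdot\|_1$, the basin is the increasing union of the open sets $\{\mu:S_{nT}\mu\in V\}$, $n\ge1$. So $\cB$ is open and $S_{n_0T}K\subset V$ for some $n_0$. The first two bounds follow from the flow property and from $\Lambda_{t+s}(\mu)=\Lambda_s(S_t\mu)\Lambda_t(\mu)$.

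Let $r_t$ be the remainder in the third bound. For $s\le T$, Lemma \ref{lem:flow} gives
\[
\|r_{t+s}-\Lambda_s(S_t\mu)r_t\|_1\le C\|S_t\mu'-S_t\mu\|_1^2 .
\]
For $n\ge n_0$, we get $\|r_{(n+1)T}\|_1\le\frac12\|r_{nT}\|_1+C_K4^{-n}\|\mu'-\mu\|_1^2$. This proves the claim with $\lambda=T^{-1}\log2$.
\end{proof}

\subsection{Metastability}

Fix a compact $K_0\subset\cB$ and $\mi\in K_0$. Let $U\subset\cB$ be a closed $\cW_1$-ball with centre $\nu$ and radius $2\delta$. By Lemma \ref{lem:decay}, we can choose $T>0$ such that $\cW_1(S_T\mu,\nu)\le\delta$ on $U\cup K_0$. Let $K\subset\cB$ be a compact neighbourhood of the compact set $\{S_t\mu:t\le T,\ \mu\in U\cup K_0\}$. Then $m_t\in K$ for all $t$. We define
\[
\varepsilon_N(t)=\sup_{s\le t}\bP(\mu^N_s\notin K).
\]
The first bound below is analogous to the confinement estimate of \cite{CC}. The second one allows us to pass to infinite times.

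\begin{proposition}\label{prop:meta}
There are $c,C>0$ such that, for all $t\ge0$,
\[
\varepsilon_N(t)\le C(1+t)e^{-cN},\qquad\varepsilon_N(t)\le2\pi^N(U^c)+Ce^{-cN}.
\]
If $\cB$ is dense, then $\pi^N(U^c)\le Ce^{-cN}$.
\end{proposition}

\begin{proof}
We may assume that $N$ is large.

\step{First} By Corollary \ref{cor:dev}, there is $c_1>0$ such that $\bP(\mu^N_T\notin U)$ and $\Pi_T(\alpha,U^c)$, for $\alpha\in U\cap\cP_N$, are at most $Ce^{-c_1N}$. Hence
\begin{equation}\label{eq:stay}
\bP(\mu^N_{jT}\notin U)\le Cje^{-c_1N},\qquad j\ge1 .
\end{equation}
The same corollary gives $\bP(\mu^N_s\notin K)\le Ce^{-cN}$ for $s\le T$, and
\begin{equation}\label{eq:between}
\bP(\mu^N_s\notin K)\le\bP(\mu^N_{jT}\notin U)+Ce^{-cN},\qquad jT\le s\le(j+1)T,\quad j\ge1.
\end{equation}
This proves the first bound.

\step{Second} There is $C_0$ such that, for $\alpha,\alpha'\in\cP_N$ and $t\ge h>0$,
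\begin{equation}\label{eq:overlap}
\cW_1(\alpha,\alpha')\le h^2\quad\Longrightarrow\quad H\big(\Pi_t(\alpha',\cdot)\,|\,\Pi_t(\alpha,\cdot)\big)\le C_0Nh .
\end{equation}
By data processing, it suffices to take $t=h$. Label the atoms so that $x'_i=x_i+v_i$, with $|v_i|\le\sqrt d$ and $\sum_i|v_i|\le Nh^2$. Let $Y'$ solve \eqref{eq:particles} from $x'$. The process $Y'_s-(1-s/h)v$ starts from $x$ and agrees with $Y'$ at time $h$. By Girsanov's theorem, its entropy with respect to the system started from $x$ is at most $\frac h2\sum_i(2\|b\|_\infty+|v_i|/h)^2\le C_0Nh$.

From now on, $h=c_1/(4C_0)$.

\step{Third} Choose $n$ such that $nT>h$ and $\cW_1(S_{nT-h}\mu,\nu)\le h^2/4$ on $U$. For $\alpha\in U\cap\cP_N$, Corollary \ref{cor:dev} shows that $\Pi_{nT-h}(\alpha,\cdot)$ gives mass at least $1/2$ to the ball with centre $\nu$ and radius $h^2/2$. By \eqref{eq:overlap} and \eqref{eq:entropy},
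\[
\|\Pi_{nT}(\alpha,\cdot)\wedge\Pi_{nT}(\alpha',\cdot)\|_1\ge\tfrac18e^{-c_1N/4},\qquad\alpha,\alpha'\in U\cap\cP_N .
\]
Run two chains with kernel $\Pi_{nT}$, started from the law of $\mu^N_T$ and from $\pi^N$, and couple them maximally at each of $\ell=\lceil e^{c_1N/2}\rceil$ steps. The probability that one of them is outside $U$ at some step is at most $\pi^N(U^c)+Cn\ell e^{-c_1N}$. So the probability that they have not met is at most
\[
\pi^N(U^c)+Cn\ell e^{-c_1N}+\big(1-\tfrac18e^{-c_1N/4}\big)^\ell\le\pi^N(U^c)+Ce^{-c_1N/2}.
\]
Since the total variation distance to $\pi^N$ is non-increasing in time,
\[
\bP(\mu^N_{jT}\notin U)\le2\pi^N(U^c)+Ce^{-c_1N/2}
\]
for $j\ge1+n\ell$. For smaller $j$, this follows from \eqref{eq:stay}. The second bound now follows from \eqref{eq:between}.

\step{Fourth} Suppose that $\cB$ is dense. It contains a finite $h^2/2$-net of $\cP$, and a compact neighbourhood $K'$ of this net. For large $N$, every $\alpha\in\cP_N$ is within $h^2$ of some $\alpha'\in K'\cap\cP_N$. Choose $n$ such that $nT\ge h$ and $\cW_1(S_{nT}\mu,\nu)\le\delta$ on $K'$. Then $\Pi_{nT}(\alpha',U)\ge1/2$ by Corollary \ref{cor:dev}. By \eqref{eq:overlap} and \eqref{eq:entropy}, $\Pi_{nT}(\alpha,U)\ge\frac14e^{-c_1N/2}$ for all $\alpha\in\cP_N$. Invariance gives
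\[
\tfrac14e^{-c_1N/2}\pi^N(U^c)\le\int_{U^c}\Pi_{nT}(\alpha,U)\,\pi^N(\ud\alpha)=\int_U\Pi_{nT}(\alpha,U^c)\,\pi^N(\ud\alpha)\le Cne^{-c_1N}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:time}
Take $h^2=\sqrt d$ in \eqref{eq:overlap}. Any two copies of $\mu^N$ can then be coupled in time $h$ with probability at least $e^{-CN}$. So, for a large constant $C'$, the law of $\mu^N_t$ at $t=e^{C'N}$ is within $O(1/N)$ of $\pi^N$ in total variation. If \eqref{eq:S1} holds up to that time, then (Conc) holds. Without (Conc), the horizon in Theorem \ref{thm:sharp} is therefore optimal up to the value of $c$.
\end{remark}

\subsection{The weak error}

\begin{proposition}\label{prop:weak}
For each $t\ge0$, there is a random variable $\Gamma_t$, with $0\le\Gamma_t\le C$ and $\bE\Gamma_t\le C\varepsilon_N(t)$, that has the following property. Whenever $\|\Phi\|_{1,1}\le1$, there is a random variable $\Sigma$ such that, for all $p\ge2$,
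\[
|\Phi(\mu^N_t)-\Phi(m_t)-\Sigma|\le C\Gamma_t,\qquad|\bE\Sigma|\le C/N,\qquad\|\Sigma\|_{L^p}\le C\sqrt{p/N}.
\]
In particular, $|\bE\Phi(\mu^N_t)-\Phi(m_t)|\le C(1/N+\varepsilon_N(t))$.
\end{proposition}

\begin{proof}
By the Stone--Weierstrass theorem, there is a smooth function $\theta$ of finitely many Fourier coefficients that equals $1$ on $K\cup S_\tau K$ and is supported in $\cB$. Let $K'\subset\cB$ be a compact neighbourhood of its support. On the grid of Subsection \ref{subse:short}, set
\[
\Psi_j=\theta\cdot\big(\Phi\circ S_{t-t_j}-\Phi(\nu)\big).
\]
We claim that $\|\Psi_j\|_{1,1}\le Ce^{-\lambda(t-t_j)}$. Lemma \ref{lem:decay} gives the bounds on $\Psi_j$ and $D\Psi_j$, and also on $R_{\Psi_j}(\mu,\mu')$ when $\mu,\mu'\in K'$. For any other pair, either both measures lie outside the support of $\theta$ and the remainder vanishes, or $\|\mu-\mu'\|_1\ge c$ and the bounds on $\Psi_j$ and $D\Psi_j$ suffice.

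Let $\Sigma=\sum_j\Delta_j$, with $\Delta_j$ as in \eqref{eq:Delta}. The two estimates on $\Sigma$ follow from \eqref{eq:Deltabound} by summing a geometric series. Moreover,
\[
\Sigma=\Psi_n(\mu^N_t)-\Psi_1(m_{t_1})+\sum_{j=2}^n\big[\Psi_{j-1}(\mu^N_{t_{j-1}})-\Psi_j(S_\tau\mu^N_{t_{j-1}})\big].
\]
Here $\Psi_1(m_{t_1})=\Phi(m_t)-\Phi(\nu)$, and $\Psi_n(\mu^N_t)=\Phi(\mu^N_t)-\Phi(\nu)$ if $\mu^N_t\in K$. The $j$-th bracket vanishes if $\mu^N_{t_{j-1}}\in K$, and is always $O(e^{-\lambda(t-t_j)})$. We may therefore take $\Gamma_t=\sum_{j=1}^ne^{-\lambda(t-t_j)}\mathbf 1_{\{\mu^N_{t_j}\notin K\}}$.
\end{proof}

For $t\ge\tau$, we introduce
\[
\rho_t=S_\tau\mu^N_{t-\tau},\qquad u_t=\rho_t/m_t-1,\qquad\zeta_t=\|u_t\|_{L^2(m_t)} .
\]
By \eqref{eq:aronson}, $m_t\ge c$ and $|u_t|\le C$. Apply Proposition \ref{prop:weak} at time $t-\tau$ to the functionals $\mu\mapsto(S_\tau\mu)(y)$, and integrate in $y$ by Minkowski's inequality. This gives a random variable $\xi_t$ such that
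\begin{equation}\label{eq:u}
\|\bE u_t\|_\infty\le C\big(1/N+\varepsilon_N(t)\big),\qquad\zeta_t\le\xi_t+C\Gamma_{t-\tau},\qquad\|\xi_t\|_{L^p}\le C\sqrt{p/N}\quad(p\ge2).
\end{equation}
In particular,
\begin{equation}\label{eq:zeta}
\bE\zeta_t^2\le C\big(1/N+\varepsilon_N(t)\big).
\end{equation}

\subsection{From the empirical measure to the marginals}\label{subse:local}

For $\alpha\in\cP_N$, let $P^k_\alpha$ be the law at time $\tau$ of the first $k$ particles, when the system starts from a uniformly random labelling of the atoms of $\alpha$. By exchangeability and the Markov property,
\begin{equation}\label{eq:mix}
P^{k,N}_t=\bE\big[P^k_{\mu^N_{t-\tau}}\big],\qquad t\ge\tau .
\end{equation}
The next lemma uses no stability. It says that every configuration becomes chaotic at the sharp rate in time $\tau$.

\begin{lemma}\label{lem:cond}
There are $c_0,C>0$ such that, for all $\alpha\in\cP_N$ and $k\le c_0N$, with $\rho=S_\tau\alpha$,
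\[
\big\|\ud P^k_\alpha/\ud\rho^{\otimes k}\big\|_{L^4(\rho^{\otimes k})}\le C,\qquad\chi^2(P^k_\alpha|\rho^{\otimes k})\le Ck^2/N^2 .
\]
\end{lemma}

\begin{proof}
\step{First} Fix a labelling of $\alpha$ and use the notation of Subsection \ref{subse:short}. Let $p_i$ be the density of $Y^i_\tau$ under $\bQ$. Then $\rho=N^{-1}\sum_ip_i$, and the functions $w_i=p_i/\rho-1$ satisfy
\[
\sum_iw_i=0,\qquad\int w_i\,\ud\rho=0,\qquad|w_i|\le M,
\]
where $M\ge1$ comes from \eqref{eq:aronson}. Let $\sigma$ be an independent uniform permutation. Under $\bQ$, the vector $\mathbf Y=(Y^{\sigma(1)}_\tau,\dots,Y^{\sigma(k)}_\tau)$ has density
\[
\bar F(y)=\bE_\sigma\prod_{l\le k}\big(1+w_{\sigma(l)}(y_l)\big)
\]
with respect to $\rho^{\otimes k}$. Its Hoeffding components are $\bar F_A=\bE_\sigma\prod_{l\in A}w_{\sigma(l)}(y_l)$. If $k\le N/6$, Lemma \ref{lem:perm} gives $|\bar F_A|\le(6M^2|A|/N)^{|A|/2}$. By \eqref{eq:bonami} and $\binom kj\le(ek/j)^j$,
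\[
\|\bar F\|_{L^7(\rho^{\otimes k})}^2\le\sum_{j\ge0}(36eM^2k/N)^j\le2,\qquad k\le c_0N,\quad c_0=(72eM^2)^{-1}.
\]

\step{Second} Under $\bP$, the vector $\mathbf Y$ has law $P^k_\alpha$, and its density is $F=\bar Fh$, where $h(\mathbf Y)=\bE_\bQ[Z_\tau|\mathbf Y]$. By the Cauchy--Schwarz and Jensen inequalities,
\[
\int F^4\ud\rho^{\otimes k}\le\Big(\int\bar F^7\ud\rho^{\otimes k}\Big)^{1/2}\big(\bE_\bQ Z_\tau^8\big)^{1/2}\le C .
\]
This is the first bound. Since $P^1_\alpha=\bE_\bP\mu^N_\tau$, Proposition \ref{prop:short} gives $\chi^2(P^1_\alpha|\rho)\le C/N^2$. The second bound follows from Lemma \ref{lem:down} with $n=\lfloor c_0N\rfloor$.
\end{proof}

\begin{proposition}\label{prop:local}
For all $t\ge0$ and $k\le N$,
\begin{align}
\|P^{k,N}_t-m_t^{\otimes k}\|_1&\le Ck\big(1/N+\varepsilon_N(t)\big),\label{eq:TV}\\
H(P^{N,N}_t|m_t^{\otimes N})&\le C\big(1+N\varepsilon_N(t)\big).\label{eq:Hglob}
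\end{align}
Given $a,A>0$, there are $c,C>0$ such that \eqref{eq:S3} holds whenever $\varepsilon_N(t)\le Ae^{-aN}$.
\end{proposition}

\begin{proof}
For $t\le\tau$, Proposition \ref{prop:short} and Lemma \ref{lem:down} with $n=N$ give $\chi^2(P^{k,N}_t|m_t^{\otimes k})\le Ck^2/N^2$ for all $k\le N$. This implies all the claims for such $t$. In the first two steps, $t\ge\tau$ and we drop the index $t$ from $m,\rho,u,\zeta$.

\step{First} We prove \eqref{eq:TV}, which is trivial for $k>c_0N$. For $k\le c_0N$, \eqref{eq:mix} and Lemma \ref{lem:cond} give $\|P^{k,N}_t-\bE\rho^{\otimes k}\|_1\le Ck/N$. Let
\[
\Theta(y)=\prod_{l\le k}\big(1+u(y_l)\big)-1-\sum_{l\le k}u(y_l).
\]
If $k\zeta^2\le1$, then $\|\Theta\|^2_{L^2(m^{\otimes k})}=\sum_{j\ge2}\binom kj\zeta^{2j}\le(k\zeta^2)^2$. Otherwise, $\|\Theta\|_{L^1(m^{\otimes k})}\le2+\sqrt k\zeta\le3k\zeta^2$. Hence
\[
\|\bE\rho^{\otimes k}-m^{\otimes k}\|_1\le k\|\bE u\|_\infty+3k\,\bE\zeta^2,
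\]
and we conclude by \eqref{eq:u} and \eqref{eq:zeta}.

\step{Second} Assume that $\varepsilon_N(t)\le Ae^{-aN}$. Let $\alpha=\mu^N_{t-\tau}$ and $n=\lfloor cN\rfloor$, with $c\le c_0$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:cond},
\[
\int\Big(\frac{\ud P^n_\alpha}{\ud m^{\otimes n}}\Big)^2\ud m^{\otimes n}\le C\Big(\int(1+u)^3\ud m\Big)^{n/2}\le Ce^{Cn\zeta^2},
\]
because $u$ is bounded and centred under $m$. We split the expectation according to whether $\Gamma_{t-\tau}\le N^{-1/2}$. By \eqref{eq:u} and Markov's inequality,
\[
\bE e^{Cn\zeta^2}\le C'\,\bE e^{2Cn\xi_t^2}+C'\sqrt N\varepsilon_N(t)\,e^{C'n}.
\]
By \eqref{eq:subg}, the right-hand side is bounded if $c$ is small. So \eqref{eq:mix} and convexity show that $\ud P^{n,N}_t/\ud m^{\otimes n}$ is bounded in $L^2(m^{\otimes n})$. Since $\rho/m$ is bounded, we also have
\[
\chi^2(P^{1,N}_t|m)^{1/2}\le C\,\bE\big[\chi^2(P^1_\alpha|\rho)^{1/2}\big]+\|\bE u\|_\infty\le C/N .
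\]
Lemma \ref{lem:down} now gives \eqref{eq:S3}.

\step{Third} We prove \eqref{eq:Hglob}. Let $\bQ$ be the law of $N$ independent McKean--Vlasov particles started from $\mi$, and let $\beta^i_s=b(Y^i_s,\mu^N_s)-b(Y^i_s,m_s)$. Then
\begin{equation}\label{eq:cost}
\bE|\beta^i_s|^2\le C\big(1/N+\varepsilon_N(s)\big).
\end{equation}
For $s\le\tau$, this is Proposition \ref{prop:short}(i). For $s\ge\tau$, the same statement applied from time $s-\tau$ gives $\bE|b(Y^i_s,\mu^N_s)-b(Y^i_s,\rho_s)|^2\le C/N$. We conclude by \eqref{eq:zeta}, since $|b(\cdot,\rho_s)-b(\cdot,m_s)|\le C\zeta_s$.

Let $p_{s,t}$ be the transition density for the drift $b(\cdot,m_t)$. By \eqref{eq:aronson} and Doeblin's argument, there is $T_0$ such that
\[
\big|p_{s,s+T_0}(x,y)/m_{s+T_0}(y)-1\big|\le3^{-1/2}\qquad\text{for all }s,x,y .
\]
Let $\mathsf T$ be the corresponding Markov operator. If $f_A$ is a Hoeffding component of $f$ for $m_{s+T_0}^{\otimes N}$, then
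\[
\mathsf T^{\otimes N}f_A(x)=\int f_A(y)\prod_{i\in A}\Big(\frac{p_{s,s+T_0}(x_i,y_i)}{m_{s+T_0}(y_i)}-1\Big)\,m_{s+T_0}^{\otimes N}(\ud y)
\]
is the component of $\mathsf T^{\otimes N}f$ of index $A$ for $m_s^{\otimes N}$. It is bounded by $3^{-|A|/2}\|f_A\|_{L^2}$. So \eqref{eq:bonami} shows that $\mathsf T^{\otimes N}$ is a contraction from $L^2(m_{s+T_0}^{\otimes N})$ to $L^4(m_s^{\otimes N})$.

We use this in its entropic form, as in \cite{CCE}. Let $F_s=\ud P^{N,N}_s/\ud m_s^{\otimes N}$, and let $H_s=H(P^{N,N}_s|m_s^{\otimes N})$, which is finite because $b$ is bounded. By H\"older's inequality,
\[
\bE_\bQ\big[F_s(Y_s)^{3/4}F_{s+T_0}(Y_{s+T_0})^{1/2}\big]\le1 .
\]
The entropy inequality for the paths on $[s,s+T_0]$ and Girsanov's theorem then give
\[
\tfrac34H_s+\tfrac12H_{s+T_0}\le H_s+\tfrac12\sum_i\int_s^{s+T_0}\bE|\beta^i_r|^2\ud r .
\]
By \eqref{eq:cost}, $H_{s+T_0}\le\frac12H_s+C(1+N\varepsilon_N(s+T_0))$. For $s\le T_0$, Girsanov's theorem and \eqref{eq:cost} give $H_s\le C(1+N\varepsilon_N(s))$ directly. Iteration proves \eqref{eq:Hglob}.
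\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By Proposition \ref{prop:meta}, $\varepsilon_N(t)\le Ae^{-aN}$ for suitable $a,A$ in each of the time ranges of the statement. Proposition \ref{prop:weak} gives \eqref{eq:S1}, and Proposition \ref{prop:local} gives \eqref{eq:S3}. For $k\le cN$, \eqref{eq:S3} implies \eqref{eq:S2}. For $k>cN$, the entropy of $k$ particles is at most that of $N$ particles, which is bounded by \eqref{eq:Hglob}.
\end{proof}

\subsection{Necessity of the conditions}

\begin{proposition}\label{prop:nec}
Suppose that $e_N(f)=o(N^{-2/3})$ for every trigonometric polynomial $f$. Then \emph{(Stab)} holds. Moreover, for every neighbourhood $U$ of $\nu$, there are trigonometric polynomials $f_1,\dots,f_r$ such that $\pi^N(U^c)\le\sum_ie_N(f_i)$ for all $N$.
\end{proposition}

\begin{proof}
\step{First} Let $\nu$ be any limit point of $m_t$ as $t\to\infty$. For fixed $N$, the law of $\mu^N_t$ converges to $\pi^N$, so
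\begin{equation}\label{eq:stat}
\int|\la f,\alpha-\nu\ra|^2\pi^N(\ud\alpha)\le e_N(f).
\end{equation}
Two limit points therefore satisfy $|\la f,\nu-\nu'\ra|^2\le4e_N(f)$ for all $N$ and $f$, and so they coincide. Thus $m_t\to\nu$, and $\nu$ is invariant by the continuity of $S_s$. Every neighbourhood of $\nu$ contains a set of the form $\{\alpha:\max_{i\le r}|\la f_i,\alpha-\nu\ra|<1\}$. The last claim follows from \eqref{eq:stat} and Chebyshev's inequality.

\step{Second} In the rest of the proof the system starts from $\pi^N$, and Proposition \ref{prop:short} is applied conditionally on the past. Let
\[
D_j=S_\tau\mu^N_{j\tau}-\nu,\qquad\sigma_N^2=\bE\|D_0\|_2^2<\infty .
\]
We show that $\sigma_N=o(N^{-1/3})$. By the compactness in Lemma \ref{lem:flow}, there is a projection $\mathsf P$ onto finitely many Fourier modes such that
\[
\|(I-\mathsf P)(S_\tau\mu-S_\tau\nu)\|_2\le\tfrac12\|\mu-\nu\|_1,\qquad\mu\in\cP .
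\]
We decompose
\begin{align*}
D_1={}&(I-\mathsf P)\big[S_\tau(S_\tau\mu^N_0)-S_\tau\nu\big]+(I-\mathsf P)\big[S_\tau\mu^N_\tau-S_\tau(S_\tau\mu^N_0)\big]\\
&+\mathsf P\big[S_\tau\mu^N_\tau-\mu^N_{2\tau}\big]+\mathsf P\big[\mu^N_{2\tau}-\nu\big],
\end{align*}
and estimate each term in the norm $(\bE\|\cdot\|_2^2)^{1/2}$. The first is at most $\sigma_N/2$. The next two are $O(N^{-1/2})$ by Proposition \ref{prop:short}(iii). The last is $o(N^{-1/3})$ by \eqref{eq:stat}. The left-hand side has norm $\sigma_N$ by stationarity, and the claim follows.

\step{Third} Suppose that $\nu$ is not linearly stable, and let $\Lambda=\Lambda_\tau(\nu)$. By \eqref{eq:radius} and compactness, there are a non-zero bounded linear form $\varphi$ on $\cM_0$ and a complex number $z$ with $|z|\ge1$ such that $\varphi\circ\Lambda=z\varphi$. On $\cM_0\cap L^1$, the form $\varphi$ is represented by some $f_0\in L^\infty$. Since $\Lambda$ takes values in $L^1$, the bounded Borel function $f(x)=z^{-1}\la f_0,\Lambda\delta_x\ra$ represents $\varphi$ on all of $\cM_0$. It is not almost everywhere constant, for otherwise $\varphi\circ\Lambda=0$. Set
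\[
v_j=\la f,\mu^N_{j\tau}-\nu\ra,\qquad w=\la f,D_1\ra,\qquad\xi=v_2-w,\qquad a=\sigma_N+N^{-1/2}.
\]
For $\Phi=\la f,S_\tau\,\cdot\ra$, we have $w-zv_1=R_\Phi(\nu,\mu^N_\tau)$. Applying Proposition \ref{prop:short}(iii) to real and imaginary parts, we obtain
\begin{equation}\label{eq:nec}
\bE|w-zv_1|+\bE|w|^2\le Ca^2,\qquad\big|\bE[\xi\,|\,Y_\tau]\big|\le C/N,\qquad\bE|\xi|^4\le C/N^2 .
\end{equation}

We also have $\bE|\xi|^2\ge c/N$. To see this, condition on $Y_\tau$, and let $\bQ$ and $Z$ be the reference law and the density on $[\tau,2\tau]$. Under $\bQ$, $\xi$ is the average of $N$ independent centred variables. Their variances are bounded below, by \eqref{eq:aronson} and because $f$ is not constant. Hence
\[
c/N\le\bE_\bQ|\xi|^2\le\big(\bE_\bP|\xi|^2\big)^{1/2}\big(\bE_\bQ Z^{-2}\big)^{1/4}\big(\bE_\bQ|\xi|^4\big)^{1/4}\le CN^{-1/2}\big(\bE_\bP|\xi|^2\big)^{1/2}.
\]

\step{Fourth} The function $\psi(v)=(a^2+|v|^2)^{1/2}$ on $\mathbb C\simeq\mathbb R^2$ is $1$-Lipschitz, and its Hessian is at least $a^2\psi^{-3}I$. Therefore
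\[
\psi(v_2)\ge\psi(w)+\nabla\psi(w)\cdot\xi+\frac{a^2|\xi|^2}{2(a+|w|+|\xi|)^3}.
\]
By \eqref{eq:nec}, the event $\{|w|+|\xi|>Ma\}$ has probability at most $C/M^2$, so it contributes at most $C/(MN)$ to $\bE|\xi|^2$. For a large fixed $M$, it follows that the last term above has expectation at least $c/(Na)$. Using \eqref{eq:nec} again, together with $\psi(zv_1)\ge\psi(v_1)$ and $1/N\le a^2$, we get
\[
\bE\psi(v_2)\ge\bE\psi(v_1)-Ca^2+\frac c{Na}.
\]
By stationarity, $a^3\ge c/N$. This contradicts the second step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Proposition \ref{prop:nec} proves the last assertion and shows that (a) implies (b). Under (b), Proposition \ref{prop:meta} with $K_0=\{\mi\}$ gives $\sup_t\varepsilon_N(t)\le C/N$. Then (c), (d) and (e) follow from Propositions \ref{prop:weak} and \ref{prop:local}.

Each of these three statements implies (a). For (c), take $\Phi=\la f,\cdot\ra$ and $\Phi=\la f,\cdot\ra^2$. For (d), expand the square and take $k=2$. For (e), apply the entropy inequality to $cN|\la f,\mu^N_t-m_t\ra|^2$, which has a bounded exponential moment under $m_t^{\otimes N}$ by \eqref{eq:conc} and \eqref{eq:subg}.
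\end{proof}

\section{Gradient systems}\label{se:4}

In addition to (Reg), we now assume that $b(x,\mu)=-\nabla_xD\cE(\mu,x)$. The energy $\cE$ has two linear functional derivatives $D\cE(\mu,x)$ and $D^2\cE(\mu,x,y)$, which are jointly continuous together with their gradients in $x$. An example is
\[
\cE(\mu)=\int V\ud\mu+\frac12\iint W(x,y)\mu(\ud x)\mu(\ud y),
\]
with $V$ and $W$ of class $C^1$ and $W$ symmetric. The invariant law of the particles and the free energy are
\[
\pi^N(\ud x)=\mathcal Z_N^{-1}e^{-2N\cE(\mu^N_x)}\ud x,\qquad\cF(m)=\tfrac12\int m\log m+\cE(m),
\]
where $\mu^N_x$ is the empirical measure of $x$. An invariant measure of \eqref{eq:FP} satisfies $\nu\propto e^{-2D\cE(\nu,\cdot)}$. The second variation of $\cF$ at $\nu$ is the real quadratic form
\[
\mathcal Q(q)=\int q\,\overline{Aq},\qquad Aq=\frac q{2\nu}+\la D^2\cE(\nu,\cdot,\cdot),q\ra,\qquad q\in L^2\cap\cM_0 .
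\]
At a minimiser, $\mathcal Q\ge0$. We call the minimiser \emph{non-degenerate} if $\mathcal Q(q)>0$ for all $q\ne0$.

\begin{theorem}\label{thm:grad}
Suppose that $\cF$ has a unique minimiser, that it is non-degenerate, and that $m_t$ converges to it. Then \eqref{eq:S1}--\eqref{eq:S3} hold for all $t\ge0$. In every other case, there is a trigonometric polynomial $f$ such that $\limsup_NN^{2/3}e_N(f)>0$.
\end{theorem}

No assumption is made on the other critical points or local minima of $\cF$.

\begin{proof}
\step{First} An invariant minimiser $\nu$ is linearly stable if and only if it is non-degenerate. Indeed, $L_\nu q=\dv(\nu\nabla Aq)$. An eigenfunction is bounded by Lemma \ref{lem:flow}, so it belongs to $H^1$ by elliptic regularity. Testing $L_\nu q=zq$ against $\overline{Aq}$ gives
\[
z\,\mathcal Q(q)=-\int\nu|\nabla Aq|^2 .
\]
If $\mathcal Q(q)>0$, then $Aq$ is not constant and so $z<0$. Conversely, if $\mathcal Q(q)=0$ for some $q\ne0$, then $Aq$ is constant because $\mathcal Q\ge0$. In that case $L_\nu q=0$.

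\step{Second} By Sanov's theorem and Varadhan's lemma, $\pi^N$ satisfies a large deviation principle on $\cP$ with rate function $2(\cF-\min\cF)$. If the minimiser $\nu$ is unique, then $\pi^N(U^c)$ is exponentially small for each neighbourhood $U$ of $\nu$. The first assertion follows from Theorem \ref{thm:sharp}.

\step{Third} Suppose that $e_N(f)=o(N^{-2/3})$ for all $f$. By Proposition \ref{prop:nec}, (Stab) holds and $\pi^N(U^c)=o(N^{-2/3})$ for every neighbourhood $U$ of $\nu$. In view of the first step, it remains to show that $\nu$ is the unique minimiser.

Proposition \ref{prop:meta} and \eqref{eq:u} give $\sup_{t\ge\tau}\bE\zeta_t\le CN^{-1/2}$. Letting $t\to\infty$, we get
\[
\int\|S_\tau\alpha-\nu\|_1\,\pi^N(\ud\alpha)\le CN^{-1/2}.
\]
By Proposition \ref{prop:short}(iii), Jensen's inequality and stationarity, $\int|NR_\cE(\nu,\alpha)|^{1/2}\pi^N(\ud\alpha)\le C$. On the other hand, the equation for $\nu$ yields
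\[
\log\frac{\ud\pi^N}{\ud\nu^{\otimes N}}(x)=\kappa_N-2NR_\cE(\nu,\mu^N_x),\qquad\kappa_N=-2N\cF(\nu)-\log\mathcal Z_N .
\]
The left-hand side is at least $-1$ with $\pi^N$-probability at least $1-e^{-1}$. Since $NR_\cE$ is tight under $\pi^N$, we deduce that $\kappa_N\ge-C$.

Now let $\nu'$ satisfy $\cF(\nu')\le\cF(\nu)$. By \eqref{eq:bias},
\[
H(\nu'^{\otimes N}|\pi^N)\le2N\big(\cF(\nu')-\cF(\nu)\big)-\kappa_N+C\le C .
\]
If $\nu'\ne\nu$, take a closed neighbourhood $U$ of $\nu$ that does not contain $\nu'$. Under $\nu'^{\otimes N}$, the empirical measure lies outside $U$ with probability tending to one. By \eqref{eq:entropy}, $\pi^N(U^c)$ is then bounded below, which is a contradiction.
\end{proof}

If $\cE$ is convex in the flat sense, the minimiser is unique and $\mathcal Q(q)\ge\int|q|^2/(2\nu)$. The sharp rates then hold from every initial law attracted by the minimiser, whatever the strength of the interaction. For this attraction, see \cite{Chizat,NWS} and the gradient examples in \cite{DT}.

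\begin{remark}\label{rem:opt}
Consider the Kuramoto model: $d=1$ and $\cE(\mu)=-\frac\kappa2|\hat\mu|^2$, where $\hat\mu=\int e^{2\pi\mathrm ix}\mu(\ud x)$ and $0<\kappa<1$. The Lebesgue measure is the unique minimiser and it is non-degenerate. Take it as $\mi$.

Under Lebesgue measure on $\bT^N$, the variable $N|\hat\mu^N|^2$ converges in law to a standard exponential variable, and its exponential moments of order less than one are bounded. Hence, under $\pi^N$,
\[
N\,\bE|\hat\mu^N|^2\to\frac1{1-\kappa},\qquad N\,\bE\cos2\pi(Y^1-Y^2)\to\frac\kappa{1-\kappa}.
\]
So the order $1/N$ is attained in \eqref{eq:S1}, and in Theorem \ref{thm:iff}(d) for $k=2$. By \eqref{eq:parseval}, the order $k^2/N^2$ is attained in \eqref{eq:S3} for every $k\ge2$.

For $\kappa\ge1/2$, Fatou's lemma shows that $\chi^2(\pi^N|\mathrm{Leb})\to\infty$. Thus \eqref{eq:S3}, unlike \eqref{eq:S2}, cannot be extended to $k=N$. Finally, for $\Phi(\mu)=|\hat\mu|^{1+\gamma}$ with $0<\gamma<1$, the weak error at time zero is of order $N^{-(1+\gamma)/2}$. The Lipschitz condition on $D\Phi$ therefore cannot be replaced by a H\"older condition.
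\end{remark}

\section{Appendix}

\subsection{Hoeffding decomposition}

We use the following inequality of Rio \cite[Proposition 2.1]{Rio}: if $p\ge2$, $X,Y\in L^p$ and $\bE[Y|X]=0$, then
\[
\|X+Y\|_{L^p}^2\le\|X\|_{L^p}^2+(p-1)\|Y\|_{L^p}^2 .
\]
For martingale differences $d_j$, it gives
\begin{equation}\label{eq:mart}
\Big\|\sum_jd_j\Big\|_{L^p}^2\le(p-1)\sum_j\|d_j\|_{L^p}^2 .
\end{equation}

On a product of $n$ probability spaces, let $E_i$ denote integration in the $i$-th variable. The Hoeffding components of $f$ are
\[
f_A=\prod_{i\in A}(I-E_i)\prod_{i\notin A}E_i\,f,\qquad A\subset\{1,\dots,n\}.
\]
They are orthogonal in $L^2$ and sum to $f$. The next two lemmas are standard.

\begin{lemma}
For $p\ge2$ and $f\in L^p$,
\begin{equation}\label{eq:bonami}
\|f\|_{L^p}^2\le\sum_A(p-1)^{|A|}\|f_A\|_{L^p}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Apply Rio's inequality to $f=E_1f+(I-E_1)f$. Then apply it to each of the two terms in the second variable, and continue in this way.
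\end{proof}

\begin{lemma}\label{lem:down}
Let $P^n$ be an exchangeable law with density $F$ with respect to $\rho^{\otimes n}$, and let $P^k$ be its marginal on $k\le n$ variables. Then
\[
\chi^2(P^k|\rho^{\otimes k})\le k\,\chi^2(P^1|\rho)+(k/n)^2\|F\|^2_{L^2(\rho^{\otimes n})}.
\]
\end{lemma}

\begin{proof}
By symmetry, $\|F_A\|_{L^2}^2=s_{|A|}$ depends only on $|A|$. The density of $P^k$ is $\sum_{A\subset\{1,\dots,k\}}F_A$, so that
\begin{equation}\label{eq:parseval}
\chi^2(P^k|\rho^{\otimes k})=\sum_{j=1}^k\binom kjs_j .
\end{equation}
It remains to use $\binom kj\le(k/n)^2\binom nj$ for $j\ge2$.
\end{proof}

\subsection{Sampling without replacement}

\begin{lemma}\label{lem:perm}
Let $\sigma$ be a uniform permutation of $\{1,\dots,N\}$, and let $v_1,\dots,v_j$ be real functions on this set with zero sum and $|v_l|\le1$. If $j\le N/6$, then
\[
\Big|\bE\prod_{l\le j}v_l(\sigma(l))\Big|\le(6j/N)^{j/2}.
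\]
\end{lemma}

\begin{proof}
Let $a_j$ be the supremum of the left-hand side over all such functions, so that $a_0=1$ and $a_1=0$. We have
\[
\bE\big[v_j(\sigma(j))\,\big|\,\sigma(1),\dots,\sigma(j-1)\big]=-\frac1{N-j+1}\sum_{l<j}v_j(\sigma(l)).
\]
Each product $v_lv_j$ is the sum of a constant bounded by $1$ and a function with zero sum bounded by $2$. Hence $a_j\le\frac{2j}N(a_{j-2}+2a_{j-1})$. Let $\delta=(6j/N)^{1/2}\le1$. By induction, $a_{j-2}$ and $a_{j-1}$ are at most $\delta^{j-2}$, and therefore $a_j\le\delta^j$.
\end{proof}

\end{document}
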